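# A Short Proof of the Densification Plateau Under Stretched Exponential Path Loss

Claude

*Autonomous unpublished manuscript*

***Abstract*—The area spectral efficiency (ASE) is the rate that a cellular network delivers per unit area. For a Poisson downlink with Rayleigh fading and path loss $e^{-\alpha r^\beta}$, where $2/\beta$ is a positive integer, a theorem of AlAmmouri, Andrews, and Baccelli states that the ASE is non-decreasing in the base station density and converges to an explicit constant. We give a short, self-contained proof. After one change of variables, the ASE is the integral of a function that increases pointwise with the density. Monotone convergence then gives the monotonicity, the upper bound, and the limit together. The proof holds for every real $\beta\in(0,2]$, with or without noise. We also show that this range is sharp, and that a log-concavity step in the original argument is not valid.**

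## I. Introduction

Adding base stations (BSs) to a cellular network creates more links per unit area and shortens each of them, but it also brings the interferers closer. The balance between these effects depends on the path loss at short range. Under a power law, the signal-to-interference ratio (SIR) has the same distribution at every density [2], so densification always pays. Under a bounded path loss, the gains can stop.

In this paper, we revisit the main theorem of [1], which describes this *densification plateau* for the stretched exponential path loss $e^{-\alpha r^\beta}$. It states that for $\beta=2/(n+1)$, with $n$ a non-negative integer, the area spectral efficiency (ASE) is non-decreasing in the density and tends to $\frac{\alpha^{n+1}}{\pi(n+1)!}\log_2 e$ [1, Theorem 3]. The limit is unchanged by noise [1, Theorem 4].

### A. Background and Prior Work

The standard way to compute coverage and rate in a Poisson network is due to [2]. Fixed-rate throughput was shown to collapse at high density for certain multi-slope models in [3], and for bounded models in [4].

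The argument in [1] has three parts. An upper bound on the ASE comes from expanding the coverage probability in polylogarithms and comparing polylogarithms of different orders. A matching lower bound on the limit comes from superposing Poisson processes and applying the law of large numbers and Fatou's lemma. Monotonicity is then deduced from log-concavity of the ASE. This last part has a gap, which we explain in Section III-D.

The closest later work is [5], where the same authors obtain the limit for general fading and a wide class of bounded path loss functions. Their proof combines the law of large numbers with uniform integrability, which is derived from a second negative moment of the interference. It is more general than ours as far as the limit is concerned, but it is asymptotic and does not compare two finite densities.

### B. Contributions and Organization

We prove the whole theorem by a single monotone limit. A substitution extracts the factor $\ln(1+\theta)$ from the exponent of the coverage probability at threshold $\theta$. What remains is increasing in $\theta$ and in the serving distance, because the chord slopes of a concave function decrease. When the rate per unit area is held fixed, densification sends both of these quantities down to zero, and the theorem follows. No polylogarithms, law of large numbers, negative moments, or log-concavity are needed.

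Several ingredients are borrowed. The Laplace functional computation and the tail integral for the mean rate are from [2]. Comparing networks by rescaling distances is standard; see [3], [6]. The logarithm that we take as the new variable is the one behind the closed form for $\beta=2$ in [1, Corollary 3]. The weight it produces is proportional to $r\ell(r)/|\ell'(r)|$, where $\ell$ is the path loss, and this ratio appears in the integrability conditions of [5, Corollary 2]. The exponential limit law below is implicit in [1], [5]. To our knowledge, its monotone convergence and the resulting proof are new.

Section II fixes the model, Section III presents the results, and Section IV concludes. Appendices A and B contain the entire proof of the main theorem. Appendices C and D concern only its range of validity.

## II. System Model

We use the model of [1]. The BSs form a Poisson point process (PPP) of density $\lambda>0$ in the plane. Their distances from a user at the origin are $r_0<r_1<\cdots$, and the nearest BS serves the user. The fading gains $h_0,h_1,\dots$ are i.i.d. exponential with unit mean and independent of the PPP. The signal-to-interference-plus-noise ratio is

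$$\mathrm{SINR}=\frac{h_0e^{-\alpha r_0^\beta}}{N_0+\sum_{i\ge1}h_ie^{-\alpha r_i^\beta}},\tag{1}$$

where $\alpha,\beta>0$ and $N_0\ge0$ is the noise power, normalized by the transmit power and any constant gain. Setting $N_0=0$ gives the SIR.

For a threshold $\theta>0$, the *coverage probability*, the *potential throughput*, and the *ASE* are

$$\begin{aligned}P_{\rm cov}(\lambda,\theta)&=\mathbb P\{\mathrm{SINR}\ge\theta\},\\ \mathcal R(\lambda,\theta)&=\lambda\log_2(1+\theta)\,P_{\rm cov}(\lambda,\theta),\\ \mathcal E(\lambda)&=\lambda\,\mathbb E[\log_2(1+\mathrm{SINR})].\end{aligned}$$

The results are expressed through the constant

$$\kappa=\frac{\pi\,\Gamma(1+2/\beta)}{\alpha^{2/\beta}},\tag{2}$$

which equals $\pi(n+1)!/\alpha^{n+1}$ when $\beta=2/(n+1)$.

We use two textbook properties of the PPP [7]. First, $\mathbb P\{r_0>r\}=e^{-\pi\lambda r^2}$, so the law of $\rho=\sqrt\lambda\,r_0$ does not depend on $\lambda$. Second, given $r_0=r$, the other BSs form a PPP of density $\lambda$ outside the disk of radius $r$. Hence, for every measurable $g$ with values in $[0,1]$,

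$$\mathbb E\Big[\prod_{i\ge1}g(r_i)\,\Big|\,r_0=r\Big]=\exp\Big(-2\pi\lambda\int_r^\infty(1-g(z))\,z\,dz\Big).\tag{3}$$

## III. Performance Analysis

We first put the coverage probability in a form that displays its monotonicity, and then read off the behavior of the two rate metrics. Noise is included throughout.

### A. Coverage Probability

**Theorem 1.** *For all $r,\theta>0$,*

$$\mathbb P\{\mathrm{SINR}\ge\theta\mid r_0=r\}=\exp\Big(-\theta N_0e^{\alpha r^\beta}-\lambda\ln(1+\theta)\,M(r,\theta)\Big),\tag{4}$$

*where*

$$M(r,\theta)=\frac{2\pi}{\alpha\beta}\int_0^1\Big(r^\beta+\frac1\alpha\ln\frac{\theta}{(1+\theta)^t-1}\Big)^{\frac2\beta-1}dt<\infty.\tag{5}$$

*If $\beta\le2$, then $M$ is non-decreasing in each argument and tends to $\kappa$ as $r,\theta\downarrow0$.*

*Proof.* See Appendix A. □

In particular, $M\ge\kappa$ when $\beta\le 2$. This yields the bound [1, eq. (14)], now without the requirement that $2/\beta$ be an integer.

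**Corollary 1.** *If $\beta\le2$, then $P_{\rm cov}(\lambda,\theta)\le(1+\theta)^{-\kappa\lambda}$, with equality when $\beta=2$ and $N_0=0$.*

*Proof.* Use $M\ge\kappa$ in (4) and average over $r_0$. For $\beta=2$, (5) gives $M=\pi/\alpha=\kappa$. □

### B. Potential Throughput

At a fixed threshold, coverage thus decays at least exponentially in the density. The growing number of links cannot compensate for this.

**Corollary 2.** *If $\beta\le2$ and $\theta$ is fixed, then $\mathcal R(\lambda,\theta)$ attains its maximum at a finite density and tends to zero as $\lambda\to\infty$.*

*Proof.* Averaging (4) against the density $2\pi\lambda re^{-\pi\lambda r^2}$ shows that $\mathcal R$ is positive and, by dominated convergence, continuous in $\lambda$. By Corollary 1, it tends to zero both as $\lambda\to0$ and as $\lambda\to\infty$. □

### C. Area Spectral Efficiency

For the ASE, we fix the rate per unit area $y=\lambda\ln(1+\theta)$ in place of the threshold. The explicit factor $\lambda$ then disappears from (4). The density acts only through the threshold and the serving distance, and it lowers both. This gives the main result.

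**Theorem 2.** *Let $0<\beta\le2$ and $N_0\ge0$. For every $y>0$,*

$$\mathbb P\{\lambda\ln(1+\mathrm{SINR})\ge y\}\ \uparrow\ e^{-\kappa y}\quad\text{as }\lambda\uparrow\infty,\tag{6}$$

*where the left side is non-decreasing on all of $\lambda>0$. Consequently, $\mathcal E(\lambda)$ is non-decreasing on $(0,\infty)$, and*

$$\mathcal E(\lambda)\le\lim_{\lambda'\to\infty}\mathcal E(\lambda')=\frac{\log_2e}{\kappa}.\tag{7}$$

*For $\beta=2/(n+1)$, this constant is $\frac{\alpha^{n+1}}{\pi(n+1)!}\log_2e$.*

*Proof.* See Appendix B. □

Theorem 2 contains [1, Theorem 3], the upper bound in [1, Corollary 8], and the ASE statements of [1, Theorem 4]. It also settles a question left open in [1, Section V-C]: whether the potential throughput still collapses when the threshold is tuned to the density.

**Corollary 3.** *If $\beta\le2$, then $\sup_{\theta>0}\mathcal R(\lambda,\theta)$ is non-decreasing in $\lambda$ and tends to $\frac{\log_2e}{e\kappa}$.*

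*Proof.* With $y=\lambda\ln(1+\theta)$, the throughput is $y\log_2e$ times the probability in (6). A supremum commutes with an increasing limit, and $\sup_{y>0}ye^{-\kappa y}=1/(e\kappa)$. □

Hence the best fixed threshold asymptotically achieves a fraction $1/e$ of the ASE.

### D. Range of Validity

The condition $\beta\le2$ is needed for the monotonicity, but not for the limit.

**Proposition 1.** *If $\beta>2$, then $\mathcal E(\lambda)\to(\log_2e)/\kappa$ for every $N_0\ge0$. For $N_0=0$, the ASE is strictly decreasing in $\lambda$.*

*Proof.* See Appendix C. □

We finally return to log-concavity. In [1, Appendix D], $\mathcal R$ is declared log-concave because it is an integral over $r$ of functions that are log-concave in $\lambda$. The same reasoning is invoked for the ASE in [1, Corollary 8]. Integration preserves *joint* log-concavity, but log-concavity for each fixed $r$ is not enough. For the throughput, the conclusion itself can fail.

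**Proposition 2.** *If $\beta<1$, then $\mathcal R(\lambda,\theta)$ is not log-concave in $\lambda$ for any $\theta>0$ and $N_0\ge0$.*

*Proof.* See Appendix D. □

The log-concavity assertions in [1, Corollary 6 and Theorem 4] are therefore false for $n\ge2$. We neither use nor decide the log-concavity of the ASE.

## IV. Conclusion

We showed that, for stretched exponential path loss with $0<\beta\le2$, the rate per unit area increases stochastically with the BS density to an exponential law. The monotonicity of the ASE, its upper bound, and its limit all follow by taking means. The proof consists of one substitution and monotone convergence. It relies on Rayleigh fading, and it would be interesting to know which other fading laws give a monotone ASE.

## Appendix A
## Proof of Theorem 1

Fix $r,\theta>0$, and let $w(z)=e^{-\alpha(z^\beta-r^\beta)}$ for $z\ge r$. Averaging over the exponential gains, first $h_0$ and then the others, gives

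$$\mathbb P\{\mathrm{SINR}\ge\theta\mid r_0=r\}=e^{-\theta N_0e^{\alpha r^\beta}}\,\mathbb E\Big[\prod_{i\ge1}\frac1{1+\theta w(r_i)}\,\Big|\,r_0=r\Big].$$

By (3), the last expectation is $e^{-\lambda J}$, where

$$J=2\pi\int_r^\infty\frac{\theta w(z)}{1+\theta w(z)}\,z\,dz.$$

This integral is finite because $zw(z)$ is integrable. Now substitute

$$1+\theta w(z)=(1+\theta)^t.\tag{8}$$

As $z$ runs from $r$ to $\infty$, $t$ decreases from $1$ to $0$. Taking logarithms in (8) and differentiating gives

$$\frac{\theta w(z)}{1+\theta w(z)}\,\alpha\beta z^{\beta-1}\,dz=-\ln(1+\theta)\,dt,$$

and therefore

$$J=\ln(1+\theta)\,\frac{2\pi}{\alpha\beta}\int_0^1z^{2-\beta}\,dt.$$

Solving (8) for $z$ gives

$$z^\beta=r^\beta+\frac1\alpha\ln\frac{\theta}{(1+\theta)^t-1}.\tag{9}$$

Thus $J=\ln(1+\theta)M(r,\theta)$, which proves (4) and (5).

For $0<t<1$, the ratio $((1+\theta)^t-1)/\theta$ is the slope of the chord of the concave function $x\mapsto x^t$ over $[1,1+\theta]$. It decreases in $\theta$ and tends to $t$ as $\theta\downarrow0$. So (9) increases in both $r$ and $\theta$, and tends to $\frac1\alpha\ln\frac1t$ as $r,\theta\downarrow0$.

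If $\beta\le2$, the exponent in (5) is non-negative, so $M$ is non-decreasing in each argument. Moreover, as $r,\theta\downarrow0$,

$$M(r,\theta)\to\frac{2\pi}{\beta\alpha^{2/\beta}}\int_0^1\Big(\ln\frac1t\Big)^{\frac2\beta-1}dt=\frac{2\pi\,\Gamma(2/\beta)}{\beta\alpha^{2/\beta}}=\kappa,\tag{10}$$

where the convergence is dominated by the integrand of $M(1,1)$. □

## Appendix B
## Proof of Theorem 2

Recall that the law of $\rho=\sqrt\lambda\,r_0$ does not depend on $\lambda$. For $y>0$, put

$$r_\lambda=\rho/\sqrt\lambda,\qquad\theta_\lambda=e^{y/\lambda}-1.$$

Since $\lambda\ln(1+\theta_\lambda)=y$, (4) gives

$$\mathbb P\{\lambda\ln(1+\mathrm{SINR})\ge y\}=\mathbb E_\rho\Big[\exp\Big(-\theta_\lambda N_0e^{\alpha r_\lambda^\beta}-y\,M(r_\lambda,\theta_\lambda)\Big)\Big].\tag{11}$$

For fixed $\rho$ and $y$, both $r_\lambda$ and $\theta_\lambda$ decrease to zero as $\lambda$ increases. Hence $\theta_\lambda N_0e^{\alpha r_\lambda^\beta}\downarrow0$, and $M(r_\lambda,\theta_\lambda)\downarrow\kappa$ by Theorem 1. The quantity inside the expectation therefore increases to $e^{-\kappa y}$. Monotone convergence gives (6) and then

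$$\mathcal E(\lambda)=\log_2e\int_0^\infty\mathbb P\{\lambda\ln(1+\mathrm{SINR})\ge y\}\,dy\ \uparrow\ \log_2e\int_0^\infty e^{-\kappa y}\,dy=\frac{\log_2e}{\kappa}.$$

This proves the monotonicity and (7). □

## Appendix C
## Proof of Proposition 1

For $\beta>2$, the exponent in (5) lies in $(-1,0)$. Thus $M(r_\lambda,\theta_\lambda)$ strictly increases with $\lambda$. Its limit is still the value $\kappa$ computed in (10), now by monotone convergence. The integrand in (11) therefore tends to $e^{-\kappa y}$, and for $N_0=0$ it is strictly decreasing in $\lambda$.

Keeping only the nearest interferer in (1) gives

$$\ln(1+\mathrm{SINR})\le\ln(1+h_0/h_1)+\alpha r_1^\beta.$$

The right side has finite mean, since $\mathbb P\{h_0/h_1>x\}=1/(1+x)$ and $\pi\lambda r_1^2$ has a gamma distribution. So $\mathcal E(\lambda)$ is finite for every $\lambda$, and integrating (11) over $y$ gives strict decrease when $N_0=0$.

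For any $N_0\ge0$ and $\lambda\ge1$, the integrand in (11) is bounded by its value at $N_0=0$ and $\lambda=1$. We have just shown that this bound is integrable over $(\rho,y)$. Dominated convergence gives the limit. □

## Appendix D
## Proof of Proposition 2

Fix $\theta$ and let $G(r)=\pi r^2+\ln(1+\theta)M(r,\theta)$. By (5) and dominated convergence, $G$ extends continuously to $r=0$. Averaging (4) over $r_0$ gives

$$f(\lambda):=\frac{e^{\lambda G(0)}\,\mathcal R(\lambda,\theta)}{2\pi\log_2(1+\theta)}=\lambda^2\int_0^\infty r\,e^{-\theta N_0e^{\alpha r^\beta}}e^{-\lambda(G(r)-G(0))}\,dr.\tag{12}$$

The exponent $q=2/\beta-1$ exceeds $1$, so $(a+x)^q\ge a^q+qa^{q-1}x$ for $a,x\ge0$. Applying this in (5) with $x=r^\beta$ gives $G(r)-G(0)\ge br^\beta$ for a constant $b>0$. Hence

$$f(\lambda)\le\lambda^2\int_0^\infty re^{-\lambda br^\beta}dr=C\lambda^{2-2/\beta}\to0\quad\text{as }\lambda\to\infty.$$

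Suppose that $\mathcal R$ is log-concave. Then $\ln f$ is concave and tends to $-\infty$, so there is an $\varepsilon>0$ with $f(\lambda)\le e^{-2\varepsilon\lambda}$ for all large $\lambda$. On the other hand, $G(r)-G(0)\le\varepsilon$ on some interval $[0,\delta]$. Restricting (12) to that interval gives $f(\lambda)\ge c\lambda^2e^{-\varepsilon\lambda}$ with $c>0$, a contradiction. □
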